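# The exact miscoverage rate of repro-sample candidate sets in permuted linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ota and Imaizumi proved that, under a separation condition, the candidate set built from $L$ repro samples misses the true permutation with probability $O(1/L)$. For the same candidate set and almost every design, we show that the exact rate is $L^{-1-1/(n-p)}$. Our upper bound needs no separation condition, is uniform in the regression coefficients and the noise level, and covers many non-spherical errors. For Gaussian designs we also determine the required number of repro samples up to a factor $e^{O(n)}$. At bounded signal-to-noise ratio it is $n^ne^{O(n)}$, whereas the previous guarantee requires at least $n^{(k-o(1))n}$ samples for a fixed sparsity bound $k$.

## 1. Setting and previous results

Let $X\in\mathbb R^{n\times p}$ have rank $p\ge1$, and assume $d:=n-p\ge2$. For $k\ge2$, let $\mathcal P_{n,k}$ be the set of permutation matrices moving at most $k$ indices. We observe
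$$Y=s+\sigma_0U,\qquad s=\Pi_0X\beta_0,\qquad \Pi_0\in\mathcal P_{n,k},\quad\sigma_0>0 .$$
Write $k_\star$ for the number of indices moved by $\Pi_0$.

Draw independent repro samples $G_1,\dots,G_L\sim N(0,I_n)$, independent of $Y$. Let $\hat\Pi_\ell$ minimize $\operatorname{dist}(Y,\operatorname{range}(\Pi X,G_\ell))$ over $\Pi\in\mathcal P_{n,k}$, with any measurable tie-breaking rule. We study the miscoverage probability
$$\delta(L)=\mathbb P\big(\Pi_0\notin\{\hat\Pi_1,\dots,\hat\Pi_L\}\big).$$

List $\mathcal P_{n,k}=\{\Pi_0,\dots,\Pi_N\}$ and put $V_i=\operatorname{range}(\Pi_iX)$. For a subspace $F$, let $M_F$ and $R_F$ be the orthogonal projections onto $F$ and $F^\perp$. Abbreviate $M_i=M_{V_i}$, $R_i=R_{V_i}$ and $r_i(y)=|R_iy|$. Here $|\cdot|$ is the Euclidean norm, and $\|\cdot\|$ denotes the operator norm.

The repro samples method is due to Xie and Wang [XW]. Wang, Xie and Zhang [WXZ] analysed such candidate sets for variable selection, by waiting for a repro sample aligned with the realized noise.

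The best bound I know for $\delta(L)$ is the main theorem of Ota and Imaizumi [OI, Theorem 4.1]. I know of no later improvement, but could not search the literature. Their theorem assumes $U\sim N(0,I_n)$ and a positive separation constant $C_{\min}$, which satisfies $nC_{\min}\le\min_{i\ge1}r_i(s)^2$. It gives
$$\delta(L)\le\frac{C_{\rm loc}}{L+1},\qquad C_{\rm loc}=2e^{1/(2\kappa_0^2)}N\left\{\kappa_0\Big(\frac{|s|}{\sigma_0}+\sqrt n\Big)\frac{|s|}{\sqrt{nC_{\min}}}\right\}^{d-1}\ge N^{d},\tag{1}$$
where $\kappa_0=5N(24\sqrt{p+1}+3)$. It also gives a bound independent of $L$, which is useful only under strong separation. When $p\ge2$, the supremum of their combined bound over $\beta_0$ equals $1$ for every $L$.

Their appendix extends the rate $1/L$ to spherical errors, again under separation. Their bound for general sub-Gaussian errors does not tend to zero with $L$.

## 2. New results

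We use two conditions.

**(N)** $U$ has a density bounded by $\psi(|u|)$, where $\psi$ is nonincreasing and $K:=\int_{\mathbb R^n}\psi(|u|)\,du<\infty$.

**(G)** The spaces $V_0,\dots,V_N$ are distinct, and $\dim(V_0+V_i+V_j)\ge p+2$ for $1\le i<j\le N$.

Condition (N) holds with $K=1$ for standard Gaussian and spherical multivariate $t$ errors. It also holds for every log-concave density, including correlated Gaussian and independent Laplace errors.

Let $\theta$ be the minimum of $|R_0x|$ over unit vectors $x$ with at most $2k$ nonzero entries. With the convention $1/0=\infty$, define
$$\Lambda=\min\Big\{\sum_{i=1}^N\frac1{\|R_iM_0\|},\ \sum_{a<b}\frac1{\theta\,|M_0(e_a-e_b)|}\Big\},$$
$$H=1+8\sqrt{p+1}\,\Lambda,\qquad A=100^nKNH^{d-1}.$$
None of these quantities involves $\beta_0$ or $\sigma_0$.

**Theorem 1 (exact rate without separation).** Suppose $V_i\ne V_0$ for all $i\ge1$.

(a) Under (N), $\ \sup_{\beta_0,\sigma_0}\delta(L)\le A/L$ for every $L\ge1$.

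(b) Under (N) and (G), there is $B<\infty$, depending only on $V_0,\dots,V_N$, such that
$$\sup_{\beta_0\in\mathbb R^p,\ \sigma_0>0}\delta(L)\le AB\,L^{-1-\frac1{n-p}}\qquad\text{for every }L\ge1 .$$

(c) If $U\sim N(0,I_n)$, then for every $(\beta_0,\sigma_0)$ there is $c>0$ such that
$$\delta(L)\ge c\,L^{-1-\frac1{n-p}}\qquad\text{for every }L\ge1 .$$

Moreover, (G) holds for Lebesgue-almost every $X$, for all $k$ and $\Pi_0$. In particular, it holds almost surely under the design assumption of [OI], namely i.i.d. rows with a density.

The gain in the exponent is small when $n-p$ is large, but (c) shows that no larger gain is possible.

For Gaussian errors, the proofs of [OI, Theorems 4.3 and 4.4] bound both the type-I error of their test and the non-coverage of their confidence set by $\alpha+\delta(L)$. That step does not use separation. For almost every design, both errors are therefore at most $\alpha+C_XL^{-1-1/(n-p)}$, uniformly over the null hypothesis and the whole parameter space, respectively.

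The next theorem locates the value of $L$ at which $\delta(L)$ falls from $1$ to $0$.

**Theorem 2 (number of repro samples).** Fix $p$ and let $n\to\infty$. Let all entries of $X$ and $U$ be independent $N(0,1)$, and put
$$h=\min\Big\{1,\ \frac{1+|\beta_0|/\sigma_0}{n}\Big\}.$$
There are absolute constants $c,C>0$ such that, uniformly in $L,k,\Pi_0,\beta_0,\sigma_0$:

(a) if $k\le n/4$, then $\mathbb E_X\delta(L)\le\exp\{-L(ch)^n\}+o(1)$;

(b) if $k\ge k_\star+2$, then $\mathbb E_X\delta(L)\ge1-L(Ch)^n-o(1)$.

Thus, when $k_\star+2\le k\le n/4$ and $|\beta_0|/\sigma_0$ is bounded, the transition occurs at
$$\log L=n\log n+O(n).$$
By comparison, (1) is vacuous until $\log (L+1)\ge d\log N$. This is $(k+o(1))\,n\log n$ for fixed $k$, and of order $n^2\log n$ when $k$ is proportional to $n$.

Like [OI, Theorem 4.1], our results concern exact minimizers, not the assignment surrogate. The $L$-independent bound of [OI] can be smaller under strong separation, and one may take the minimum with it.

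## 3. Preliminaries

Put $D_i(y,u)=\operatorname{dist}(y,V_i+\mathbb Ru)$. This is the distance from the line $y+\mathbb Ru$ to $V_i$, and it is 1-Lipschitz in $y$. Each repro sample therefore selects the model nearest to a uniformly random line through $Y$.

Computing the area of a parallelogram in two ways gives
$$|R_iy\wedge R_iu|=r_i(u)D_i(y,u)=r_i(y)D_i(u,y).\tag{2}$$

Say that $u$ *wins at* $y$ if $D_0(y,u)<D_i(y,u)$ for all $i\ge1$. Let $q(y)$ be the probability that $G\sim N(0,I_n)$ wins at $y$. Then
$$\delta(L)\le\mathbb E(1-q(Y))^L\le\mathbb Ee^{-Lq(Y)}=\int_0^\infty\mathbb P\big(q(Y)\le x/L\big)e^{-x}\,dx.\tag{3}$$
Identity (2) and the reduction to $q$ are also used in [OI]. Winning is invariant under nonzero rescaling of $y$ or $u$, so **we take $\sigma_0=1$ from now on**.

Let $\omega_j$ be the volume of the unit ball of $\mathbb R^j$. We use the elementary inequalities $2\omega_{j-1}/\omega_j\le\sqrt{j+1}$ and $\omega_n\le2\omega_p\omega_{d-1}$.

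**Proof that (G) holds almost everywhere.** Each of the finitely many requirements says that some minor, a polynomial in $X$, is nonzero. It suffices to satisfy each requirement with one $X$.

After multiplying by a permutation, a triple of distinct permutations has the form $I,P,Q$. We first find $x$ such that $x,Px,Qx$ are linearly independent. Choose $a$ with $Pe_a\ne Qe_a$.

If both $P$ and $Q$ move $a$, take $x=e_a$. Otherwise we may assume that $P$ fixes $a$ and $Q$ moves it. Take $x=2e_a+e_b$, where $b$ is moved by $P$. Then $Px-x$ is nonzero and has zero $a$-th coordinate, while $Qx-x$ has nonzero $a$-th coordinate. Both have coordinate sum zero, and $x$ does not. This proves independence.

Since $p+2\le n$, there is a $p$-dimensional space $V\ni x$ meeting $\operatorname{span}(Px,Qx)$ only at $0$. Then $\dim(V+PV+QV)\ge p+2$.

For distinctness, given $P\ne I$, choose $a$ moved by $P$ and a space $V$ containing $e_a$ but not $Pe_a$. ∎

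## 4. Proof of Theorem 1(a) and (b)

We use two families of winning lines. The first is aimed at points of $V_0$ that are far from all competitors. Such points exist even when $s$ is not one of them, which is why separation is unnecessary. The second runs almost parallel to a competitor, and it supplies the extra power of $L$.

### 4.1 Lines aimed at the true model

Put $\phi(y,z)=\min_{i\ge1}D_i(y,z)$.

**Lemma 3.** Let $t>0$, and define $\gamma>0$ by $\gamma^{d-1}=8n2^nH^{d-1}t$. Suppose $\rho/2<r_0(y)\le\rho$ and $q(y)\le t$. Then $\phi(y,z)\le\gamma\rho$ on at least a quarter, by volume, of the ball
$$\mathcal B=\{z\in V_0:|z-M_0y|\le\rho\}.$$

*Proof.* **Step 1: half of $\mathcal B$ is separated.** We claim there are vectors $f_j\in V_0$ with $\sum_j|f_j|^{-1}=\Lambda$ and
$$\min_{i\ge1}r_i(z)\ge\min_j|\langle z,f_j\rangle|\qquad(z\in V_0).$$
For the first expression defining $\Lambda$, take a top right singular vector of each $R_iM_0$, scaled to length $\|R_iM_0\|$.

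For the second, take the vectors $\theta M_0(e_a-e_b)$. Indeed, $V_i=PV_0$ for some $P\neq I$ moving at most $2k$ indices, so
$$r_i(z)=|R_0(P^{-1}z-z)|\ge\theta\min_{a\ne b}|z_a-z_b|.$$

A slab $\{|\langle z,f\rangle|<x\rho\}$ occupies a fraction at most $\sqrt{p+1}\,x/|f|$ of $\mathcal B$. Take $x=1/(2\sqrt{p+1}\Lambda)$. By a union bound, at least half of $\mathcal B$ satisfies
$$1+4\rho/r_i(z)\le H\qquad\text{for all }i\ge1.\tag{4}$$

**Step 2: lines passing near a separated point win.** Let $E=V_0+\mathbb Ry$. Take $z\in\mathcal B$ satisfying (4), and $\eta\in E^\perp$ with $|\eta|<\phi(y,z)/H$. Put $u=z+\eta-y$.

Since $\phi(y,z)\le|y-z|\le\sqrt2\rho$ and $\eta\perp y-z$, we have $|u|\le2\rho$. Also $r_i(y)\le r_i(z)+2\rho$. By (2) and (4), for $i\ge1$,
$$|R_iy\wedge R_iu|=|R_iy\wedge R_i(z+\eta)|\ge r_i(z)\phi(y,z)-(r_i(z)+2\rho)|\eta|>2\rho|\eta|.$$
Hence $D_i(y,u)>|\eta|$. The line passes through $z+\eta$, so $D_0(y,u)\le|\eta|$. Thus $u$ wins.

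**Step 3: the measure of these lines.** A uniformly random line through $y$ meets the hyperplane $V_0\oplus E^\perp$ at a point $x$ with density
$$\frac{2r_0(y)}{n\omega_n|x-y|^n}.$$
This is the usual solid-angle formula. At the points $x=z+\eta$ of Step 2, the density is at least $\rho/(n\omega_n(2\rho)^n)$.

If the lemma failed, more than a quarter of $\mathcal B$ would satisfy both (4) and $\phi(y,z)>\gamma\rho$. Then
$$q(y)>\frac{\rho}{n\omega_n(2\rho)^n}\cdot\frac{\omega_p\rho^p}{4}\cdot\omega_{d-1}\Big(\frac{\gamma\rho}{H}\Big)^{d-1}\ge\frac{(\gamma/H)^{d-1}}{8n2^n}=t,$$
a contradiction. ∎

**Lemma 4.** Under (N), for all $t>0$ and $\tau\in(0,\infty]$,
$$\mathbb P\Big(q(Y)\le t,\ \min_{j\ge1}r_j(Y)\le\tau r_0(Y)\Big)\le At\min\{1,N\tau\}.$$

*Proof.* Let $\gamma$ be as in Lemma 3. Almost every $z\in V_0$ lies in no $V_i$ with $i\ge1$. For such $z$ and for $\rho\in2^{\mathbb Z}$, let $T(z,\rho)$ be the set of $y$ satisfying
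$$\rho/2<r_0(y)\le\rho,\quad|M_0y-z|\le\rho,\quad\phi(y,z)\le\gamma\rho,\quad\min_{j\ge1}r_j(y)\le\tau\rho .$$
Since $Y\notin V_0$ almost surely, Lemma 3 and Tonelli's theorem bound the required probability by
$$\sum_{\rho\in2^{\mathbb Z}}\frac4{\omega_p\rho^p}\int_{V_0}\mathbb P\big(Y\in T(z,\rho)\big)\,dz.\tag{5}$$

*Volume of $T(z,\rho)$.* Fix $i,j\ge1$. The space $F=V_i+\mathbb Rz$ has dimension $p+1$, so it contains a unit vector $f\perp V_j$. Consider the points $y\in T(z,\rho)$ with $D_i(y,z)\le\gamma\rho$ and $r_j(y)\le\tau\rho$. They satisfy three constraints on mutually orthogonal components:

- the component in $F^\perp$ has norm at most $\gamma\rho$;
- $|\langle y,f\rangle|\le\tau\rho$;
- the component in $F\cap f^\perp$ lies within $2\rho$ of that of $z$.

Sum the resulting volumes over $i$ and $j$. Alternatively, ignore $j$, use $|\langle y-z,f\rangle|\le2\rho$ as the second constraint, and sum over $i$ only. Together these give
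$$\operatorname{vol}T(z,\rho)\le N\,\omega_{d-1}(\gamma\rho)^{d-1}\,\omega_p(2\rho)^p\cdot4\rho\min\{1,N\tau\}.$$

*Density on $T(z,\rho)$.* For $y\in T(z,\rho)$,
$$|z-s|^2+\rho^2\le2|M_0y-s|^2+3\rho^2\le16|y-s|^2 .$$
So the density of $Y$ there is at most $\Psi(z,\rho):=\psi\big(\tfrac14\sqrt{|z-s|^2+\rho^2}\big)$.

The shells $\{x\in V_0^\perp:\rho/2<|x|\le\rho\}$ are disjoint and have volume at least $\omega_d\rho^d/2$. Since $\psi$ is nonincreasing,
$$\sum_\rho\frac{\omega_d\rho^d}2\int_{V_0}\Psi(z,\rho)\,dz\le\int_{\mathbb R^n}\psi(|x|/4)\,dx=4^nK .$$

Using $2\omega_{d-1}/\omega_d\le\sqrt n$, we conclude that (5) is at most
$$2^{p+4}\sqrt n\,4^nKN\gamma^{d-1}\min\{1,N\tau\}=2^{p+7}n^{3/2}8^n\,KNH^{d-1}\,t\min\{1,N\tau\}.$$
Finally, $p\le n-2$ and $n\ge3$ give $2^{p+7}n^{3/2}8^n\le32n^{3/2}16^n\le100^n$. ∎

Lemma 4 with $\tau=\infty$, inserted in (3), proves Theorem 1(a).

### 4.2 Lines almost parallel to a competitor

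**Lemma 5.** Under (G), there is $b<\infty$, depending only on $V_0,\dots,V_N$, such that for every $y\notin V_0$,
$$q(y)\ge\big(\varepsilon(y)/b\big)^d,\qquad\text{where }\ \varepsilon(y)=\min_{0\le i\le N}\frac{r_i(y)}{r_0(y)}\le1 .$$

*Proof.* In this proof, $c,C>0$ depend only on the subspaces. Rescale so that $r_0(y)=1$, and assume $\varepsilon=\varepsilon(y)>0$. Call $V_i$ and $V_j$ *adjacent* if $\dim(V_i+V_j)=p+1$. We need three facts.

(i) For $i\ne j$, put $\mu_{ij}(x)=\max\{|R_ix\wedge R_ig|:g\in V_j,\ |g|=1\}$. Then
$$\mu_{ij}(x)\ge\begin{cases}c\operatorname{dist}(x,V_i+V_j)&\text{if $V_i,V_j$ are adjacent},\\ c\,r_i(x)&\text{otherwise}.\end{cases}$$
In the first case, (2) gives equality with the constant $\|R_iM_j\|$. In the second case, $R_iV_j$ has dimension at least two. It therefore contains a unit vector orthogonal to $R_ix$, and this vector has a preimage in $V_j$ of norm at most $C$.

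(ii) Given at most $N+1$ linear maps $T$ on $\mathbb R^n$, with probability at least $1/2$ we have $|G|\le2\sqrt n$ and $|TG|\ge\|T\|/(4N+4)$ for all of them. This follows from Markov's inequality and the bound $\mathbb P(|N(0,1)|<x)\le x$.

(iii) If $F$ has codimension $m$ and $0<x\le1$, then the density of $M_FG+xR_FG$ is at most $x^{-m}$ times that of $G$.

Let $\lambda\in(0,1/2]$ be a small constant, to be fixed in Case 1.

**Case 1: some $V_j$ is adjacent to $V_0$, and $W=V_0+V_j$ satisfies $\operatorname{dist}(y,W)\le\lambda\varepsilon$.**

Put $\bar y=M_Wy$. Then $r_0(\bar y)\le1$, and $r_i(\bar y)\ge\varepsilon/2$ for all $i\ge0$.

We claim that $\mu_{ij}(\bar y)\ge c\varepsilon$ for $i\notin\{0,j\}$. If $V_i$ and $V_j$ are not adjacent, this follows from (i). If they are adjacent, (G) gives $V_i+V_j\ne W$. A unit vector $f\in W\cap V_j^\perp$ then lies outside $V_i+V_j$, so
$$\operatorname{dist}(\bar y,V_i+V_j)=r_j(\bar y)\operatorname{dist}(f,V_i+V_j)\ge c\varepsilon .$$
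The claim again follows from (i).

Let $u=M_jG+\lambda\varepsilon R_jG$, so that $|u|\le|G|$. Apply (ii) to the maps
$$G\mapsto R_0u,\qquad G\mapsto R_WG,\qquad G\mapsto R_i\bar y\wedge R_iu\quad(i\ne0,j).$$
Their norms are at least $\|R_0M_j\|$, $1$ and $c\varepsilon$, respectively. Note that $V_0+\mathbb R\bar y=V_j+\mathbb R\bar y=W$. By (2), with probability at least $1/2$,
$$D_0(\bar y,u)=r_0(\bar y)\frac{\lambda\varepsilon|R_WG|}{|R_0u|}\le C\lambda\varepsilon,\qquad D_j(\bar y,u)=r_j(\bar y)\frac{|R_WG|}{|R_jG|}\ge c\varepsilon,$$
and $D_i(\bar y,u)\ge c\varepsilon$ for all $i\ne0,j$.

These constants do not depend on $\lambda$, and replacing $\bar y$ by $y$ changes each distance by at most $\lambda\varepsilon$. Fix $\lambda$ with $(C+2)\lambda<c$. Then $u$ wins at $y$ with probability at least $1/2$. By (iii), $q(y)\ge\frac12(\lambda\varepsilon)^d$.

**Case 2: there is no such $j$.**

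By (i), $\mu_{i0}(y)\ge c\lambda\varepsilon$ for all $i\ge1$. As in [OI], we use directions close to $E=V_0+\mathbb Ry$.

Let $u=M_EG+\lambda'\varepsilon R_EG$ with $0<\lambda'\le1$. Apply (ii) to $G\mapsto R_0u$ and to $G\mapsto R_iy\wedge R_iu$ for $i\ge1$. With probability at least $1/2$,
$$D_0(y,u)=\frac{|R_Eu|}{|R_0u|}\le C\lambda'\varepsilon,\qquad D_i(y,u)\ge c\lambda\varepsilon\quad(i\ge1).$$
Fix $\lambda'$ with $C\lambda'<c\lambda$. By (iii), $q(y)\ge\frac12(\lambda'\varepsilon)^{d-1}\ge\frac12(\lambda'\varepsilon)^d$. ∎

**Proof of Theorem 1(b).** Put $\tau=bt^{1/d}$. If $\tau<1$, Lemma 5 shows that $q(Y)\le t$ forces $\min_{j\ge1}r_j(Y)\le\tau r_0(Y)$. Lemma 4 then gives
$$\mathbb P(q(Y)\le t)\le ANb\,t^{1+1/d}.$$
If $\tau\ge1$, the same inequality follows from $\mathbb P(q(Y)\le t)\le At$. Insert it in (3) and use $\Gamma(2+1/d)\le2$. This proves (b) with $B=2Nb$. ∎

## 5. Proof of Theorem 1(c)

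Let $T$ transpose two indices moved by $\Pi_0$, or any two indices if $\Pi_0=I$. Then $T\Pi_0\in\mathcal P_{n,k}$, and we label it $\Pi_1$. Since $T-I$ has rank one and $V_1\ne V_0$, the space $W=V_0+V_1$ has dimension $p+1$.

Choose a unit vector $f\in W\cap V_1^\perp$ and a point $v_*\in V_1$ with $r_0(v_*)=1$. For $0<t\le4^{-d}$, let $S_t$ be the set of points $y=v+xf+\eta$ with
$$v\in V_1,\ \ |v-v_*|\le\tfrac14,\qquad|x|\le t^{1/d},\qquad\eta\in W^\perp,\ \ |\eta|\le t^{1/(d-1)}.$$
These sets lie in a fixed compact set, and their volume is proportional to $t^{1+1/d}$. Hence $\mathbb P(Y\in S_t)\ge c\,t^{1+1/d}$ for some $c>0$ independent of $t$.

Let $y\in S_t$ and $\bar y=v+xf$, so that $r_0(\bar y)\ge1/2$. For a unit vector $u\notin W$, (2) gives
$$D_0(\bar y,u)\ge\tfrac12|R_Wu|,\qquad D_1(\bar y,u)=\frac{|x|\,|R_Wu|}{|R_1u|}.$$
Suppose that $|R_1u|>4t^{1/d}$ and $|R_Wu|>8t^{1/(d-1)}$. Then
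$$D_0(y,u)-D_1(y,u)\ge\tfrac14|R_Wu|-2|\eta|>0,$$
so $\Pi_0$ is not selected.

The projection of a uniform unit vector onto an $m$-dimensional subspace has norm at most $a$ with probability at most $C_na^m$. The projections $R_1$ and $R_W$ have ranks $d$ and $d-1$. So for $y\in S_t$, one repro sample selects $\Pi_0$ with probability at most $C't$, where $C'\ge4^d$ depends only on $n$.

Taking $t=1/(2C'L)$ gives
$$\delta(L)\ge\tfrac12\,\mathbb P(Y\in S_t)\ge c'L^{-1-1/d}.\qquad∎$$

## 6. Proof of Theorem 2

In this section, $c,C>0$ are absolute constants and $n$ is sufficiently large in terms of $p$. Since $\Pi_0X$ has the same law as $X$, we rename it $X$. Thus $Y=X\beta_0+U$ and $V_0=\operatorname{range}X$. Every competitor has the form $PV_0$, where $P\ne I$ moves at most $2k$ indices.

### 6.1 Part (a)

By (3), it suffices to show that $q(Y)\ge(ch)^n$ with probability $1-o(1)$.

**Step 1: a good event.** Choose a deterministic $\beta_1$ with $|\beta_1-\beta_0|=1$ and $|\beta_1|=1+|\beta_0|$. Put
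$$z^*=X\beta_1,\qquad g_a=\min\Big\{h,\ \min_{b\ne a}|z^*_a-z^*_b|\Big\},\qquad r=r_0(Y).$$
Let $E=V_0+\mathbb RY=\operatorname{range}(X,U)$ and $\kappa=1/80$. We claim that the following hold with probability $1-o(1)$, uniformly in $\beta_0$:

- **(E1)** $r\ge\sqrt n/2$ and $|Y-z^*|\le2\sqrt n$.
- **(E2)** $\|x_J\|_1\ge\kappa\sqrt n\,|x|$, and hence $|x_J|\ge\kappa|x|$, for all $x\in E$ and all index sets $J$ with $|J|\ge n/2$.
- **(E3)** $\min_ag_a\ge h/n^2$ and $\sum_a\log(h/g_a)\le4n$.

(E1) holds because $r^2\sim\chi^2_d$ and $Y-z^*\sim N(0,2I_n)$.

For (E2), apply the Vapnik–Chervonenkis uniform law of large numbers to slabs in $\mathbb R^{p+1}$. With probability $1-o(1)$, for every unit vector $w$, at most $n/4$ entries of $(X,U)w$ have modulus at most $1/10$. Any $n/2$ entries then have $\ell_1$ norm at least $n/40$. Also $\|(X,U)\|\le2\sqrt n$ with probability $1-o(1)$, which gives (E2).

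For (E3), note that the entries of $z^*$ are independent with density at most $1/(2nh)$. Given any collection of the other entries, $z_a^*$ therefore lies within $th$ of one of them with probability at most $t$. A union bound gives the first assertion.

Define $g_a'$ and $g_a''$ like $g_a$, using only $b<a$ and only $b>a$, respectively. Expose the entries in increasing or decreasing order of index. This shows that each of $\sum_a\log(h/g_a')$ and $\sum_a\log(h/g_a'')$ is stochastically dominated by a sum of $n$ independent standard exponentials. Both sums are thus at most $2n$ with probability $1-o(1)$. Since $g_a=\min\{g_a',g_a''\}$, the second assertion follows.

From now on, fix $(X,U)$ satisfying (E1)–(E3).

**Step 2: a family of winning directions.** For a small absolute constant $\lambda\in(0,\kappa/4]$, define
$$\mathcal Z=\{z\in V_0:|z-z^*|\le h/(4n^2)\},\qquad Q=\{\xi\in\mathbb R^n:|\xi_a|\le\lambda g_a\text{ for all }a\},$$
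$$\Sigma=\{\xi\in V_0^\perp:\langle\xi,Y\rangle=|\xi|^2\}.$$
The set $\Sigma$ is the sphere in $V_0^\perp$ with diameter $[0,R_0Y]$. Every $\xi\in Q$ satisfies $|\xi|\le\lambda h\sqrt n\le2\lambda r$.

We show that $u=Y-z-\xi$ wins at $Y$ whenever $z\in\mathcal Z$ and $\xi\in\Sigma\cap Q$. We have $|u|\le4\sqrt n$ and $|R_0u|\ge r/2\ge\sqrt n/4$. Also $\xi\perp V_0+\mathbb Ru$, so $D_0(Y,u)=|\xi|$.

First we transfer (E2) to $V_0+\mathbb Ru$. Let $x=x_0+tR_0u$ with $x_0\in V_0$. Then $x'=x+t\xi=x_0+tR_0Y$ belongs to $E$, and $|x'|\ge\max\{|x|,|t|r\}$. For $|J|\ge n/2$ it follows that
$$|x_J|\ge\kappa|x'|-|t||\xi|\ge(\kappa-2\lambda)|x'|\ge\kappa|x|/2.\tag{6}$$

Now consider a competitor $PV_0$, and let $S$ be the set of indices moved by $P$. Then $|S|\le n/2$. For some $z'\in V_0$ and $t\in\mathbb R$, the distance from the line $Y+\mathbb Ru$ to $PV_0$ equals $|\xi+\Delta|$, where
$$\Delta=x+f,\qquad x=z-z'+tu,\qquad f=z'-Pz'.$$

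Since $f$ vanishes outside $S$, (6) with $J=S^c$ gives $|x|\le C|\Delta|$. Hence also $|f|\le C|\Delta|$. Next,
$$|tu|\le16|tR_0u|=16|R_0x|\le16|x|,$$
so $|z-z'|\le C|\Delta|$. Consequently,
$$|z-Pz|\le|f|+2|z-z'|\le C|\Delta|.$$

By (E3) and the definition of $\mathcal Z$, we have $|(z-Pz)_a|\ge g_a/2$ for all $a\in S$. Thus $0<|g_S|\le C|\Delta|$. Since $\xi\perp x$,
$$|\langle\xi,\Delta\rangle|=|\langle\xi,f\rangle|\le\lambda|g_S||f|\le C\lambda|\Delta|^2,$$
where $C$ does not depend on $\lambda$. For small $\lambda$ this gives $|\xi+\Delta|^2>|\xi|^2$. So $u$ wins.

**Step 3: the area of $\Sigma\cap Q$.** By (E3), the set $J=\{a:g_a\ge e^{-8}h\}$ has at least $n/2$ elements. By the Hahn–Banach theorem and (E2), there is $v\perp V_0$, supported on $J$, with
$$\|v\|_\infty\le1,\qquad\langle v,Y\rangle=\min_{x\in V_0}\|(Y-x)_J\|_1\ge\kappa\sqrt n\,r .$$
Put $v'=\frac12\lambda e^{-8}hv$, which lies in $\frac12Q$.

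Let $\eta\in\frac12Q\cap E^\perp$. The function $\xi\mapsto\langle\xi,Y\rangle-|\xi|^2$ is nonpositive at $\eta$. At $\eta+v'$ it is at least $c\lambda hn-\lambda^2h^2n$, which is positive for small $\lambda$. We now fix $\lambda$ small enough for this and for Step 2. Every segment $[\eta,\eta+v']$ then meets $\Sigma\cap Q$.

Project $V_0^\perp$ orthogonally along $v$. The image of $\Sigma\cap Q$ contains the image of $\frac12Q\cap E^\perp$. The projection does not increase area, and it multiplies volumes in the hyperplane $E^\perp$ by $\langle v,Y\rangle/(|v|r)\ge\kappa$. Hence
$$\operatorname{area}(\Sigma\cap Q)\ge\kappa\operatorname{vol}_{d-1}(\tfrac12Q\cap E^\perp).$$

By the Brunn–Minkowski inequality, the central section of a symmetric convex body is the largest among its parallel sections. The projection of $\frac12Q$ onto $E$ lies in a ball of radius $\sqrt n$. Using (E3),
$$\operatorname{vol}_{d-1}(\tfrac12Q\cap E^\perp)\ge\frac{\prod_a\lambda g_a}{\omega_{p+1}n^{(p+1)/2}}\ge(ch)^n .$$

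**Step 4: the solid angle.** The map $\xi\mapsto R_0Y-\xi$ is the antipodal map of $\Sigma$. So the winning vectors $u$ of Step 2 form a piece of the cylinder $V_0\times\Sigma$, of area $\operatorname{vol}_p(\mathcal Z)\operatorname{area}(\Sigma\cap Q)$.

Each ray from the origin meets this piece at most once. The tangent hyperplane at $u$ has distance $|R_0u|^2/r\ge r/4$ from the origin. The cone joining the piece to the origin therefore has volume at least
$$\frac r{4n}\operatorname{vol}_p(\mathcal Z)\operatorname{area}(\Sigma\cap Q)\ge(ch)^n .$$
Here we used $h\ge1/n$, so that $\operatorname{vol}_p(\mathcal Z)$ is only polynomially small.

This cone lies in the ball of radius $4\sqrt n$, whose volume is at most $C^n$, and all its nonzero points win. Hence $q(Y)\ge(ch)^n$, after decreasing $c$. ∎

### 6.2 Part (b)

The claim is trivial if $h=1$, so let $h=(1+|\beta_0|)/n$. Fix a design with distinct rows and $|s|\le2\sqrt n|\beta_0|$. These properties hold with probability $1-o(1)$. By a union bound, it suffices to show that one repro sample $G$ selects $\Pi_0$ with probability at most $(Ch)^n$.

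Let $F=V_0+\mathbb RG$, and decompose $Y=z+tG+\xi$ with $z\in V_0$ and $\xi\in F^\perp$. Given $G$, the vector $\xi$ is standard Gaussian on $F^\perp$ and independent of $z$. Moreover,
$$z=s+M_0U-\zeta\,\frac{M_0G}{|R_0G|},\qquad\zeta=\frac{\langle U,R_0G\rangle}{|R_0G|}\sim N(0,1),\tag{7}$$
where $\zeta$, $M_0U$, $M_0G$ and $R_0G$ are independent. In particular, $z$ has distinct entries almost surely.

**Selection forces an ordering.** Since $k\ge k_\star+2$, the space $TV_0$ is a competitor for every transposition $T$. If $\Pi_0$ is selected, then $|z+\xi-Tz|\ge|\xi|$ for all such $T$. Equivalently,
$$(z_a-z_b)\big((z+\xi)_a-(z+\xi)_b\big)\ge0\qquad\text{for all }a,b .$$
Thus $z+\xi$ lies in the closed cone $\mathcal K$ of vectors ordered like $z$.

**The probability of this ordering.** Condition on $(G,z)$. Let $\xi'$ be an independent standard Gaussian vector on $F$, so that $\xi+\xi'\sim N(0,I_n)$. Since $\dim F=p+1$ is fixed, $\mathbb P(|\xi'|\le1/n)\ge2^{-n}$.

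Let $w_a$ be $2/n$ times the rank of $z_a$ in increasing order. If $z+\xi\in\mathcal K$ and $|\xi'|\le1/n$, then $z+w+\xi+\xi'\in\mathcal K$.

Put $m=2+|z|/\sqrt n$, so that $|z+w|\le m\sqrt n$. The ratio of the $N(z+w,I_n)$ density to the $N(0,m^2I_n)$ density at a point $x$ is
$$m^n\exp\Big(\frac{|x|^2}{2m^2}-\frac{|x-z-w|^2}2\Big)\le m^n\exp\Big(\frac{|z+w|^2}{m^2}\Big)\le(em)^n .$$
The latter law gives $\mathcal K$ mass $1/n!$. The conditional selection probability is therefore at most
$$\min\{1,(2em)^n/n!\}\le\min\{1,(2e^2m/n)^n\}\le(2e^2m/n)^{d-1}.$$

**Averaging.** The $L^{d-1}$ norms of $\zeta$, $|M_0U|$ and $|M_0G|$ are at most $C\sqrt n$. Also,
$$\mathbb E|R_0G|^{-(d-1)}=\frac{2^{-(d-1)/2}\sqrt\pi}{\Gamma(d/2)}\le(C/\sqrt n)^{d-1}.$$
By (7), independence and Minkowski's inequality, $\|m\|_{L^{d-1}}\le C(1+|\beta_0|)$. The selection probability is thus at most $(Ch)^{d-1}$.

Finally, $h^{-(p+1)}\le n^{p+1}\le2^n$, so this is at most $(Ch)^n$ after enlarging $C$. ∎
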